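\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ts}{\mathbb{T}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Mop}{\mathcal{M}}
\newcommand{\Gop}{\mathcal{G}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\ma}{\mu_{\rm a}}
\newcommand{\ms}{\mu_{\rm s}}
\newcommand{\tma}{\tilde{\mu}_{\rm a}}
\newcommand{\tms}{\tilde{\mu}_{\rm s}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Radiative transport under unknown illumination]{Recovery of optical coefficients in radiative transport under arbitrary unknown illumination}
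\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a scattering body that has been lit by sources about which nothing is known. In dimension $n\ge3$, we show that the radiation leaving the body during four crossing times determines both the absorption coefficient and the initial state, with global Lipschitz stability. This holds for \textit{every} bounded, nonnegative, nonzero initial state $w_0(x,\theta)$. The scattering kernel is known and positive, and a mild condition is imposed to handle grazing rays. No isotropy, strict positivity or genericity of the illumination is needed, and no coefficient has to be small. For a generic unknown state, the same measurement also determines the scattering coefficient, and even a scattering kernel of arbitrary finite angular degree, provided these are known near the boundary. A radial example shows that exceptional states exist for this second problem.

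The proof has two steps. A Carleman estimate for the transport operator modulo isotropic functions eliminates the unknown coefficients without any use of the initial time. Then we show that multiple scattering supplies the illumination which this elimination requires.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec.Intro}

The propagation of light in tissue or in the atmosphere, and of neutrons in matter, is described by the radiative transport equation (RTE). See \cite{DL} for the direct problem and \cite{AS,Bal} for its use in imaging. The density $w(t,x,\theta)$ of particles located at $x\in\Omega\subset\R^n$ and traveling in the direction $\theta\in\Sph$ satisfies
\begin{equation}\label{Eqn.RTE}
\partial_t w+(\theta\cdot\nabla)w+\ma w+\ms(I-\Kop)w=0,\qquad w|_{t=0}=w_0,
\end{equation}
and no particles enter through the boundary. Here $\ma(x)$ is the absorption coefficient, $\ms(x)$ is the scattering coefficient, and $\Kop$ is an integral operator on the unit sphere $\Sph$ with kernel $\kappa(x,\theta,\theta')$. We abbreviate
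\[
a=\ma+\ms,\qquad k=\ms\kappa,\qquad K=\ms\Kop,\qquad X=\theta\cdot\nabla,\qquad T=\partial_t+X.
\]
Let $\tw$ be the solution for a second medium and a second initial state, all marked with tildes. The difference $u=w-\tw$ solves
\begin{equation}\label{Eqn.Diff}
Tu+au-Ku=(\tilde a-a)\tw+(K-\tilde K)\tw .
\end{equation}
We ask what can be concluded if the outflow of $u$ vanishes.

When the response to every inflow is available, the coefficients are determined, as shown by Choulli--Stefanov \cite{CS}. Most results for a \textit{single measurement} follow the method of Bukhgeim--Klibanov \cite{BK}. Uniqueness is due to Klibanov--Pamyatnykh \cite{KP08} and Lipschitz stability to Machida--Yamamoto \cite{MY14,MY20}. That method reads the coefficient off the equation at $t=0$. Hence the initial state has to be known, and bounded away from zero at every position and direction.

Acosta \cite{Aco} asked whether a medium can instead be imaged with \textit{unknown} illumination. For known scattering he obtained local stability for the pair $(\ma,w_0)$, assuming that the absorption is weak and that the illumination is generic, initially isotropic, and bounded away from zero. He singled out isotropy as the most restrictive of these hypotheses. Passive problems of this kind have since been studied for wave and heat equations, for instance in \cite{Fei,FK,KL}. For the RTE we are not aware of an earlier uniqueness theorem that allows a general unknown state $w_0(x,\theta)$.

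There is a simple obstruction. If $\ms=0$, any change of the absorption can be hidden by rescaling $w_0$ along each ray. We prove that, for $n\ge3$, scattering removes this obstruction: \textit{any} nonzero illumination determines the absorption and is itself determined (Theorem \ref{Thm.Main1}). A generic unknown illumination determines the scattering as well (Theorem \ref{Thm.Main2}).

Our argument takes place in a window of later times, when scattered radiation has filled the domain. The main tool, Theorem \ref{Thm.Carleman}, controls a function $V(x,\theta)$ by $XV-f$ for an arbitrary function $f(x)$. The principle that, for $n\ge3$, an exponential weight and the lines tangent to a convex foliation suffice to invert a ray transform is due to Uhlmann--Vasy \cite{UV}. It was extended to smooth matrix weights in \cite{PSUZ}; see also the earlier work of Finch \cite{Fin}. Here the weight is the field $\tw$, which is rough and vanishes on the inflow boundary, and scattering couples all the rays. We therefore prove an $L^2$ estimate that tolerates these features, and combine it with a space-time estimate of the type used in \cite{KP06}. The results are stated in Section \ref{Sec.Results} and proved in Section \ref{Sec.Proofs}.

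\section{Background and statement of main results}\label{Sec.Results}

Throughout, $n\ge3$ and $\Omega$ is a bounded convex domain with $C^2$ boundary and outward normal $\nu$. We set
\[
l=\operatorname{diam}(\Omega),\qquad \tau=4l .
\]
There is a unique smallest closed ball containing $\Omega$. We take its center as the origin and call its radius $\rho$. By Jung's theorem, $\rho<l/\sqrt2<3l/4$.

Let $d_\pm(x,\theta)$ be the distance from $x$ to $\partial\Omega$ in the direction $\pm\theta$. Then $L=d_++d_-$ is the length of the chord through $(x,\theta)$. Oriented lines are written as $\ell=\{y+r\theta:r\in\R\}$ with $y\perp\theta$, and carry the measure $d\ell=dy\,d\theta$. The trace space is $\Ts=L^2(\partial\Omega\times\Sph,|\nu\cdot\theta|\,dS\,d\theta)$. Its outflow and inflow parts $\Ts_\pm$, where $\pm\nu\cdot\theta>0$, are both identified with $L^2(d\ell)$ over the chords of $\Omega$. The corresponding traces are $\gamma$ and $\gamma_\pm$.

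\begin{notation}
An unmarked norm is the $L^2$ norm in all variables. Functions on $\Omega$ are extended by zero unless stated otherwise. We write
\[
Pv=\int_{\Sph}v\,d\theta,\qquad v^\flat(x,\theta)=v(x,-\theta),\qquad
[v]^2=\int\Big(\int_\ell|v|\,dr\Big)^2d\ell ,
\]
and $\mathcal If(\ell)=\int_\ell f\,dr$ for the X-ray transform. Note that $X(v^\flat)=-(Xv)^\flat$ and $[v]\le\|\sqrt L\,v\|$.
\end{notation}

All coefficients are bounded nonnegative Borel functions, normalized by $\int_\Sph\kappa\,d\theta'=1$. Thus $(a,k)$ determines $\ma$ and $\ms$. Let $E(x,y)=\exp(-\int_{[x,y]}a)$.

\begin{definition}[Direct Problem]
Given a bounded Borel function $w_0$ on $\Omega\times\Sph$, find a bounded function $w$ on $[0,\tau]\times\Omega\times\Sph$ such that
\begin{equation}\label{Eqn.Duhamel}
\begin{split}
w(t,x,\theta)={}&E(x,x-t\theta)\,w_0(x-t\theta,\theta)\\
&+\int_0^{\min(t,d_-)}E(x,x-r\theta)\,(Kw)(t-r,x-r\theta,\theta)\,dr .
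\end{split}
\end{equation}
\end{definition}

This is (\ref{Eqn.RTE}) in integrated form. It is a Volterra equation, so it has a unique solution, given at every point by a uniformly convergent Neumann series. The solution is nonnegative if $w_0$ is. Considering $t\le d_-$ and $t>d_-$ separately for the last term, we find
\begin{equation}\label{Eqn.Upper}
|w|+|Tw|+t|w|/L\le C\sup|w_0| .
\end{equation}
We also use the energy inequality, which follows from Green's identity and Gronwall's lemma. If $v$ is bounded and $Tv+av-Kv=F$ on a time interval $J'$, then for any $t,t'\in J'$, in either order,
\begin{equation}\label{Eqn.Energy}
\|v(t)\|\le C\big(\|v(t')\|+\|F\|+\|\gamma v\|_{L^2(J';\Ts)}\big).
\end{equation}

\subsection{Tools from integral geometry}

The following Carleman estimate is proved in Section \ref{Sec.Proofs}. Its essential feature is that $f$ is arbitrary.

\begin{theorem}\label{Thm.Carleman}
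Let $f\in L^2(\Omega)$, and let $V\in L^2(\Omega\times\Sph)$ be absolutely continuous on almost every closed chord. Then for all $s\ge2$,
\[
\|e^{s|x|^2}V\|\le C\,\frac{\sqrt{\log s}}{s^{1/4}}
\Big(\big[e^{s|x|^2}(XV-f)\big]+e^{s\rho^2}\|\gamma V\|_{\Ts}\Big),
\]
where $C$ depends only on $n$ and $\rho$.
\end{theorem}

This estimate is false for $n=2$. Boman \cite{Bom} constructed a smooth weight $W>0$ and a nonzero $f\in C_c^\infty(\R^2)$ such that $\int_\ell Wf=0$ for all lines. If $XU=Wf$ and $\gamma U=0$, then $V=U/W$ satisfies $|XV-f|\le C|V|$, and the estimate would force $f=0$.

\subsection{Main results for the inverse problem}

\begin{definition}[Inverse Problem]
Given only the outflow $\gamma_+w$ on $(0,\tau)$, find the optical coefficients and the initial state $w_0$.
\end{definition}

We measure the discrepancy $m=\gamma_+w-\gamma_+\tw$ in the norm
\[
\|m\|_*=\|m\|_{L^2((0,\tau);\Ts_+)}+\|m/L\|_{L^2((l,\tau);\Ts_+)} .
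\]
By (\ref{Eqn.Upper}), each outflow is $O(L)$ for $t\ge l$. So this norm is finite, and its second term plays the role of a relative error on short chords.

\begin{theorem}[Main Result 1]\label{Thm.Main1}
Let $M\ge1$. Suppose that $a,\tilde a\le M$, that $k=\tilde k$ with $M^{-1}\le\tilde k\le M$, and that
\begin{equation}\label{Eqn.State}
0\le\tw_0\le M,\qquad \int_{\Omega\times\Sph}\tw_0\,d_+\ge M^{-1}.
\end{equation}
Assume at least one of the following:
\begin{itemize}
\item[(i)] $\tilde a$ and $\tilde k$ are Lipschitz, with constants at most $M$;
\item[(ii)] $\tilde k(x,\theta,\theta')=\tilde k(x,-\theta,\theta')$, as for isotropic or Rayleigh scattering;
\item[(iii)] $\ma=\tma$ within distance $M^{-1}$ of $\partial\Omega$.
\end{itemize}
Then there is $C=C(\Omega,M)$ such that, for every bounded $w_0$,
\begin{equation}\label{Eqn.Stab1}
\|\ma-\tma\|_{H^{-1/2}(\R^n)}+\|w_0-\tw_0\|_{L^2(\Omega\times\Sph)}\le C\,\|\gamma_+w-\gamma_+\tw\|_* .
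\end{equation}
\end{theorem}

Every bounded $\tw_0\ge0$ that is not zero almost everywhere satisfies (\ref{Eqn.State}) for some $M$. Hence uniqueness holds for all such states.

To include the scattering among the unknowns, let $\Xs$ be the set of nonnegative functions in $C^1(\overline\Omega\times\Sph)$ that vanish on $\partial\Omega\times\Sph$. This is a complete metric space under the $C^1$ distance.

\begin{theorem}[Main Result 2]\label{Thm.Main2}
Fix any medium for which $\tilde a$ and $\tilde k$ are Lipschitz and $\inf\tilde k>0$. The other medium and the state $w_0$ are only assumed to be bounded.
\begin{itemize}
\item[(a)] Let $\kappa=\tilde\kappa$ be Lipschitz and let $D\subset\Omega$ be compact. There is an open dense set $\mathcal U\subset\Xs$ such that, if $\tw_0\in\mathcal U$ and $\ms=\tms$ outside $D$, then
\[
\|\ma-\tma\|_{H^{-1/2}}+\|\ms-\tms\|_{H^{-1/2}}+\|w_0-\tw_0\|\le C\,\|\gamma_+w-\gamma_+\tw\|_* .
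\]
The constant depends only on $\Omega$, $D$, the fixed medium, $\tw_0$, and an upper bound for $a$.
\item[(b)] There is a residual set $\mathcal R\subset\Xs$ with the following property. Let $\tw_0\in\mathcal R$, and suppose that $k-\tilde k$ is a polynomial in $\theta\cdot\theta'$, of any degree, whose coefficients are bounded functions of $x$ with compact support in $\Omega$. If $\gamma_+w=\gamma_+\tw$ on $(0,\tau)$, then $\ma=\tma$, $k=\tilde k$ and $w_0=\tw_0$ almost everywhere.
\end{itemize}
\end{theorem}

In contrast with Theorem \ref{Thm.Main1}, no such result can hold for all bounded nonnegative nonzero states.

\begin{proposition}\label{Prop.Example}
In the unit ball there are two different media with isotropic scattering, and bounded positive states $w_0,\tw_0$, that produce the same outflow for all time. The two scattering coefficients are bounded away from zero and coincide near the boundary.
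\end{proposition}

Physically, the sources in Theorem \ref{Thm.Main1} may be internal or external, with any location, direction and history, provided they have been switched off by time zero. For instance, they may light up only a tiny region in a narrow cone of directions. The observation time does not depend on the coefficients, and the two media need not be close to each other.

Some questions remain. Unlike \cite{Aco}, we do not treat $n=2$. Conditions (i)--(iii) are used only on short chords, and we do not know whether they can be dropped altogether.

\section{Proof of the main results}\label{Sec.Proofs}

\subsection{The linear step}

Equation (\ref{Eqn.Diff}) will be written in the form
\begin{equation}\label{Eqn.Linear}
Tu+au-Ku=\sigma(t,x,\theta)\cdot f(x)+q(t,x,\theta),\qquad \gamma_-u=0,
\end{equation}
where $\sigma$ and $f$ take values in $\R^{N+1}$. The extra term $q$ is needed only for Theorem \ref{Thm.Main2}(b). Fix $t_1\in(\rho,l)$ and put
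\[
J=[t_1,13l/4],\qquad \bar u(x,\theta)=\int_J\big(|u|+|u^\flat|+|q|+|q^\flat|\big)\,dt .
\]
The next proposition reduces the inverse problem to the construction of an approximate primitive of $f$ along chords.

\begin{proposition}\label{Prop.Linear}
Let $u,f,q$ be bounded and satisfy (\ref{Eqn.Linear}) for $0<t<\tau$, where $a$, $k$, $|\sigma|$, $|T\sigma|$ and $t|\sigma|/L$ are at most $M_1$. Suppose there is a bounded $V(x,\theta)$, absolutely continuous on almost every closed chord, such that
\begin{equation}\label{Eqn.Primitive}
XV=f+R,\qquad |R|\le M_1\Big(\bar u+\frac{P\bar u}{L}+\frac{|V|}{\sqrt L}\Big).
\end{equation}
Let $\delta=\|\gamma_+u\|_{L^2((0,\tau);\Ts_+)}+\|\gamma V\|_\Ts$.
\begin{itemize}
\item[(a)] If $q=0$, then $\|f\|_{H^{-1/2}(\R^n)}+\|u(0)\|\le C\delta$ with $C=C(\Omega,M_1,N,t_1)$.
\item[(b)] If $\delta=0$ and $q=0$ for $|x|>r$, then $f=0$ for $|x|>r$.
\end{itemize}
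\end{proposition}

\begin{proof}
Let $t_0=(t_1-\rho)/2>0$. Both $t_0$ and $\tau$ are at distance greater than $\rho$ from $J$. Hence there are $\beta\in(0,1)$ and $c>0$ such that
\[
\Phi(t,x)=|x|^2-\beta\dist(t,J)^2
\]
satisfies $\Phi\le-c$ at $t=t_0$ and at $t=\tau$. Also $\Phi\le|x|^2$, with equality for $t\in J$. Taking time integrals over $(t_0,\tau)$, define
\[
A_s=\|e^{s\Phi}u\|+\|e^{s|x|^2}V\|+\|e^{s|x|^2}q\| .
\]
Below, $C$ is independent of $s$, and $\varepsilon_s$ denotes constants that tend to zero as $s\to\infty$.

We have $\|e^{s|x|^2}\bar u\|\le CA_s$. By (\ref{Eqn.Primitive}), the inequality $[v]\le\|\sqrt L\,v\|$, and Lemma \ref{Lem.Chord} below,
\begin{equation}\label{Eqn.R}
[e^{s|x|^2}R]\le CA_s .
\end{equation}
Theorem \ref{Thm.Carleman}, applied to each component, then gives
\begin{equation}\label{Eqn.Vsmall}
\|e^{s|x|^2}V\|\le\varepsilon_sA_s+C_s\delta .
\end{equation}

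Now set $v=u-\sigma\cdot V$. The unknown $f$ cancels from the equation for $v$:
\[
Tv+av-Kv=F:=q-\sigma\cdot R-(T\sigma)\cdot V+(K-a)(\sigma\cdot V).
\]
For $t\ge t_0$ we have $|\sigma|\le CL$, so that $|F|\le C(|q|+\bar u+P\bar u+|V|+P|V|)$. The weights do not depend on $\theta$, and therefore
\[
\|e^{s|x|^2}F\|+\|e^{s\Phi}v\|+\|e^{s\Phi}Tv\|\le CA_s,\qquad \|\gamma v\|_{L^2((t_0,\tau);\Ts)}\le C\delta .
\]
Averaging (\ref{Eqn.Energy}) over $t'\in J$, where $\Phi\ge0$, we also get $\|v(t_0)\|+\|v(\tau)\|\le C(A_s+\delta)$.

The function $\Phi$ is $C^{1,1}$ and $T^2\Phi\ge2(1-\beta)$. Completing a square yields
\begin{align*}
T\big(e^{2s\Phi}v^2\,T\Phi\big)&=e^{2s\Phi}\big((T^2\Phi+2s(T\Phi)^2)v^2+2v\,T\Phi\,Tv\big)\\
&\ge e^{2s\Phi}\Big(2(1-\beta)v^2-\frac{|Tv|^2}{2s}\Big).
\end{align*}
We integrate this inequality to obtain
\[
\|e^{s\Phi}v\|\le Cs^{-1/2}\|e^{s\Phi}Tv\|+Ce^{-cs}\big(\|v(t_0)\|+\|v(\tau)\|\big)+C_s\delta\le\varepsilon_sA_s+C_s\delta .
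\]
Since $u=v+\sigma\cdot V$, this and (\ref{Eqn.Vsmall}) show that, for all large $s$,
\begin{equation}\label{Eqn.Closed}
A_s\le2\|e^{s|x|^2}q\|+C_s\delta .
\end{equation}

In case (b), $e^{-sr^2}A_s$ stays bounded as $s\to\infty$. Thus $V$ and $\bar u$ vanish for $|x|>r$, and so does $f$ by (\ref{Eqn.Primitive}).

In case (a), fix $s$. From (\ref{Eqn.R}) and (\ref{Eqn.Closed}),
\[
\|u\|_{L^2(J\times\Omega\times\Sph)}+\|V\|+[R]\le C\delta .
\]
Let $V^0$ be the exact primitive, defined by $XV^0=f$ and $\gamma_-V^0=0$, so that $\gamma_+V^0=\mathcal If$. On each chord, $|V^0-V|\le|\gamma_-V|+\int_\ell|R|$. Hence $\|V^0\|+\|\mathcal If\|\le C\delta$. The Fourier slice theorem gives $\|f\|_{H^{-1/2}}\le C\|\mathcal If\|$. Finally, $v^0=u-\sigma\cdot V^0$ satisfies
\[
|Tv^0+av^0-Kv^0|\le C(|V^0|+P|V^0|)
\]
on all of $(0,\tau)$. Inequality (\ref{Eqn.Energy}), averaged over $t'\in J$, bounds $\|v^0(0)\|$ by $C\delta$. The same bound for $\|u(0)\|$ follows.
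\end{proof}

We now supply the two estimates used above. The first one controls the singular factor $1/L$.

\begin{lemma}\label{Lem.Chord}
If $g\in L^2(\Omega)$ is independent of $\theta$, then $[g/L]\le C(\Omega)\|g\|$.
\end{lemma}

\begin{proof}
Let $d_*=\min(d_+,d_-)$. On each chord, $\int_\ell(L/d_*)^{1/2}dr=2\sqrt2\,L$. The Cauchy--Schwarz inequality gives
\[
[g/L]^2\le2\sqrt2\int_\Omega|g(x)|^2\int_\Sph\Big(\frac{d_*}{L}\Big)^{1/2}\frac{d\theta}{L}\,dx .
\]
Fix $x$, let $d=\dist(x,\partial\Omega)$, and let $h=|\theta\cdot\nu|$, with $\nu$ evaluated at a nearest boundary point. The tangent plane there supports $\Omega$, so $d_*\le d/h$. The domain also contains a ball of fixed radius $r_0$ tangent at that point. If $d\le r_0/2$, the chord of this ball gives
\[
L\ge2\sqrt{d(2r_0-d)+(r_0-d)^2h^2}\ge c(\sqrt d+h).
\]
If $d>r_0/2$, the last bound follows from $L\ge r_0$. Consequently $d_*/L\le\min(1,Cd/h^2)$. Since $n\ge3$, the variable $h$ has bounded density on the sphere. The inner integral is therefore at most $C\int_0^1\sqrt d\,(\sqrt d+h)^{-2}dh\le C$.
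\end{proof}

The proof of the Carleman estimate uses a form of the Bargmann transform \cite{Bar}. Gaussian weights also appear in the spectral analysis of ray transforms; see \cite{Dav,Zou}.

\begin{proof}[Proof of Theorem \ref{Thm.Carleman}]
Let $R=XV-f$ and
\[
b(\ell)=\int_\ell e^{s|x|^2}|R|\,dr+e^{s\rho^2}\big(|\gamma_+V|+|\gamma_-V|\big).
\]
We must show that $\|e^{s|x|^2}V\|^2\le Cs^{-1/2}(\log s)\|b\|^2$. Integration along a chord gives $e^{s|y|^2}|\mathcal If|\le b$.

\textit{Step 1: reduction to compact support.} For $x=y+r\theta\in\R^n$ define
\[
Q(x,\theta)=-\frac{\sqrt s}{2}\,\one_{\{|r|<s^{-1/2}\}}\,\mathcal If(\ell),\qquad
Z(x,\theta)=\int_{-\infty}^r(f+Q)(y+r'\theta,\theta)\,dr' .
\]
The integral of $f+Q$ over each line is zero. So $Z$ is an $L^2$ function supported in $|x|\le\rho+1$, and
\begin{equation}\label{Eqn.Z}
XZ=f+Q,\qquad \|e^{s|x|^2}Q\|^2\le C\sqrt s\,\|b\|^2 .
\end{equation}
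Let the chord be $r_-<r<r_+$. At its points with $r\le0$ we have
\[
V-Z=\gamma_-V+\int_{r_-}^rR\,dr'-\int_{-\infty}^rQ\,dr' .
\]
If $r'\le r\le0$, then $r^2-r'^2\le-(r-r')^2$. Hence
\[
e^{s|x|^2}|V-Z|\le b\,e^{-s(r-r_-)^2}+\int_\ell e^{-s(r-r')^2}e^{s|y+r'\theta|^2}|R|\,dr'+Cb\,\one_{\{|r|<s^{-1/2}\}} .
\]
For $r\ge0$ we integrate from $r_+$ and get the analogous bound. Each term on the right has $L^2(dr)$ norm at most $Cs^{-1/4}b$. It remains to estimate $Z$.

\textit{Step 2: a weighted Plancherel formula.} Let $\lambda=\sqrt{2s}$ and $c_s=\lambda/(2\pi^{3/2})$. For compactly supported $g\in L^2(\R^j)$ and $z=\xi+i\eta\in\mathbb C^j$, put
\[
\hat g(z)=\int e^{-\lambda z\cdot x}g(x)\,dx,\qquad d\omega_j=c_s^{\,j}e^{-|\xi|^2}d\xi\,d\eta .
\]
Plancherel's theorem in $\eta$ shows that, for every Borel set $B\subset\R^j$,
\begin{equation}\label{Eqn.Planch}
\int_{\xi\in B}|\hat g|^2d\omega_j=\int e^{2s|x|^2}|g(x)|^2\Big(\pi^{-j/2}\int_Be^{-|\xi+\lambda x|^2}d\xi\Big)dx .
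\end{equation}
For $B=\R^j$ the right side is $\|e^{s|x|^2}g\|^2$.

If $\xi,\eta\perp\theta$, then $\hat f(z)$ equals the transform of $\mathcal If(\cdot,\theta)$ on $\theta^\perp$. We apply (\ref{Eqn.Planch}) on $\theta^\perp$ and integrate over $\theta$. By the coarea formula, for $g\ge0$,
\[
\int_\Sph\int_{\theta^\perp\times\theta^\perp}g(\xi,\eta)\,d\xi\,d\eta\,d\theta=|\Sph^{n-3}|\int_{\R^n\times\R^n}g(\xi,\eta)\,\frac{d\xi\,d\eta}{|\xi\wedge\eta|},
\]
where $|\xi\wedge\eta|$ is the area of the parallelogram spanned by $\xi$ and $\eta$. This is where $n\ge3$ is essential. We conclude that
\begin{equation}\label{Eqn.Slice}
\int\frac{|\hat f|^2}{|\xi\wedge\eta|}\,d\omega_n=\frac{c_s}{|\Sph^{n-3}|}\,\|e^{s|y|^2}\mathcal If\|^2\le C\sqrt s\,\|b\|^2 .
\end{equation}

\textit{Step 3: division.} Fix $\theta$. Equation (\ref{Eqn.Z}) becomes $\lambda(\theta\cdot z)\hat Z=\hat f+\hat Q$. With the components of $z$ orthogonal to $\theta$ held fixed, $\hat Z$ is entire in $\zeta=\theta\cdot z$. The circular means of $|\hat Z|^2$ are nondecreasing, so its integral over $|\zeta|<1$ is at most its integral over $1<|\zeta|<2$. Taking the Gaussian factor into account,
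\[
\int|\hat Z|^2d\omega_n\le(1+e^4)\int_{|\theta\cdot z|\ge1}|\hat Z|^2d\omega_n .
\]
By (\ref{Eqn.Planch}) and the support of $Z$, there is $C_0=C_0(n,\rho)$ such that the region $|\xi|>C_0\sqrt s$ carries at most the fraction $1/(2+2e^4)$ of the left side. We absorb that region, use the equation for $\hat Z$, and integrate over $\theta$. The result is
\begin{equation}\label{Eqn.Div}
\|e^{s|x|^2}Z\|^2\le\frac Cs\|e^{s|x|^2}Q\|^2+\frac Cs\int_{|\xi|\le C_0\sqrt s}|\hat f|^2\int_\Sph\frac{d\theta}{1+|\theta\cdot z|^2}\,d\omega_n .
\end{equation}
The last integrand increases when $\theta$ is moved radially into the unit ball. So, up to a constant, we may replace the sphere by the ball, and then by the unit disk in the plane spanned by $\xi$ and $\eta$. On this disk, the variables $(\alpha,\alpha')=(\theta\cdot\xi,\theta\cdot\eta)$ have Jacobian $|\xi\wedge\eta|$. Thus
\[
\int_\Sph\frac{d\theta}{1+|\theta\cdot z|^2}\le\frac{C}{|\xi\wedge\eta|}\int_{|\alpha|\le|\xi|}\int_\R\frac{d\alpha'\,d\alpha}{1+\alpha^2+\alpha'^2}\le\frac{C\log(2+|\xi|)}{|\xi\wedge\eta|}.
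\]
Inserting this, (\ref{Eqn.Z}) and (\ref{Eqn.Slice}) into (\ref{Eqn.Div}) completes the proof.
\end{proof}

\subsection{Recovery of the absorption}

We first show that scattering turns any initial state into an adequate illumination. Let $t_*=21l/20$. Fix a Lipschitz function $0\le\chi\le1$, supported in $[l,11l/5]$ and equal to $1$ on $[t_*,t_*+11l/10]$. For $0\le h\le l$, the function $\chi(\cdot-h)$ is supported in $[l,16l/5]$, which lies in the interior of $J$. Define
\[
H(x,\theta)=\int\chi(t)\,(\tilde K\tw)(t,x,\theta)\,dt .
\]

\begin{lemma}\label{Lem.Illum}
Suppose that $\tilde a\le M$, $M^{-1}\le\tilde k\le M$ and (\ref{Eqn.State}) holds. Then, with positive constants depending only on $\Omega$ and $M$,
\begin{equation}\label{Eqn.Lower}
c\le H\le C,\qquad \int\chi(t-d_-)\,\tw(t,x,\theta)\,dt\ge c\,d_-(x,\theta).
\end{equation}
If condition (i) of Theorem \ref{Thm.Main1} holds, then also $|H(x,\theta)-H(x',\theta)|\le C|x-x'|^{1/2}$.
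\end{lemma}

\begin{proof}
Let $\mathcal N(t)=\int_{\Omega\times\Sph}\tw(t)$. From (\ref{Eqn.Duhamel}),
\begin{equation}\label{Eqn.Minor}
\tw(t,x,\theta)\ge c\,\tw_0(x-t\theta,\theta)+c\int_0^{\min(t,d_-)}(P\tw)(t-r,x-r\theta)\,dr .
\end{equation}
For every $y\in\Omega$ we have $\int_\Sph d_+(y,\theta)^n\,d\theta=n|\Omega|$ and $d_+\le l$. So there is $r_1\in(0,l)$ such that $|\{\theta:d_+(y,\theta)>r_1\}|\ge c$ uniformly in $y$. Integrating the two terms in (\ref{Eqn.Minor}) separately, we get
\[
\int_0^{r_1/2}\mathcal N\,dt\ge c\int\tw_0\min(d_+,r_1/2)\ge c',\qquad
\mathcal N(t)\ge c\int_{\max(0,t-r_1)}^t\mathcal N\,dt' .
\]
Induction over intervals of length $r_1/2$ gives $\mathcal N\ge c$ on $[r_1/2,\tau]$.

Next we integrate (\ref{Eqn.Minor}) over $\theta$, change to the variable $y=x-r\theta$, and use $|x-y|^{1-n}\ge l^{1-n}$. For all $x\in\Omega$ and $0\le h\le l$,
\begin{align*}
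\int\chi(t-h)(P\tw)(t,x)\,dt&\ge c\int_0^\tau\!\!\int_\Omega\chi(t+|x-y|-h)(P\tw)(t,y)\,dy\,dt\\
&\ge c\int_{t_*+h}^{t_*+h+l/10}\mathcal N\,dt\ge c' .
\end{align*}
The case $h=0$ gives $H\ge c$. Inserting the case $h=d_--r$ in (\ref{Eqn.Minor}) gives the second inequality of (\ref{Eqn.Lower}). The bound $H\le C$ follows from (\ref{Eqn.Upper}).

The first term of (\ref{Eqn.Duhamel}) vanishes for $t\ge l$. With $\theta'=(x-y)/|x-y|$, it follows that
\[
H(x,\theta)=\int_\Omega\frac{\tilde k(x,\theta,\theta')\tilde E(x,y)}{|x-y|^{n-1}}\int_0^\tau\chi(t+|x-y|)\,(\tilde K\tw)(t,y,\theta')\,dt\,dy .
\]
Under (i), $\tilde E$ is Lipschitz and $\tilde K\tw$ is uniformly Lipschitz in its angular variable. The integrand of the $y$ integral is then $O(|x-y|^{1-n})$, and its gradient in $x$ is $O(|x-y|^{-n})$. Splitting the integral at $|x-y|=2|x-x'|$ shows that $H$ is log-Lipschitz in $x$, which implies the last claim.
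\end{proof}

The illumination in (\ref{Eqn.Lower}) vanishes where a chord enters the domain. We compensate for this by combining the two orientations of each chord.

\begin{proof}[Proof of Theorem \ref{Thm.Main1}]
The difference $u=w-\tw$ solves (\ref{Eqn.Linear}) with $\sigma=\tw$, $f=\tilde a-a=\tma-\ma$ and $q=0$. Take $t_1=3l/4$. The conditions on $\sigma$ in Proposition \ref{Prop.Linear} follow from (\ref{Eqn.Upper}), so we only have to construct $V$. Define
\[
(\Mop v)(x,\theta)=\frac{1}{E(x,x-d_-\theta)}\int\chi(t-d_-)\,v(t,x,\theta)\,dt .
\]
Since $T(t-d_-)=0$, we have $X\Mop v=\Mop(Tv+av)$. Hence $U=\Mop u$ and $W=\Mop\tw$ satisfy
\begin{equation}\label{Eqn.UW}
\begin{aligned}
XU&=fW+\Mop Ku=fW+O(P\bar u),\\
XW&=\Mop\big(\tilde K\tw+(a-\tilde a)\tw\big)=H+O(L).
\end{aligned}
\end{equation}
In the second line we used (\ref{Eqn.Upper}), $E(x,x-d_-\theta)=1+O(L)$, and $\chi(t-d_-)=\chi(t)+O(L)$.

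Let $\bar H$ be the mean of $H$ over the oriented chord through $(x,\theta)$. It is constant along that chord, and $c\le\bar H\le C$. Set
\begin{equation}\label{Eqn.V}
\Gamma=\frac W{\bar H}+\Big(\frac W{\bar H}\Big)^\flat,\qquad
V=\frac1\Gamma\Big(\frac U{\bar H}-\Big(\frac U{\bar H}\Big)^\flat\Big).
\end{equation}
Lemma \ref{Lem.Illum} gives $\Gamma\ge c(d_-+d_+)=cL$, so $V$ is bounded by (\ref{Eqn.Upper}). From (\ref{Eqn.UW}),
\[
XV=f+O\Big(\frac{P\bar u}{L}\Big)-\frac{X\Gamma}{\Gamma}V,\qquad
X\Gamma=\frac H{\bar H}-\Big(\frac H{\bar H}\Big)^\flat+O(L).
\]
Thus (\ref{Eqn.Primitive}) holds on every chord on which $|X\Gamma|\le C\sqrt L$. Under (i) this is true on all chords, because $H/\bar H=1+O(\sqrt L)$. Under (ii) it is true because $H=H^\flat$. Under (iii) it is true when $L\ge M^{-1}$, since $X\Gamma$ is bounded. On the shorter chords we then have $f=0$, and we redefine $V=0$ there.

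Finally, $\gamma_-U=0$ and $|\gamma_+U|\le C\int_l^\tau|\gamma_+u|\,dt$. Therefore $\|\gamma V\|_\Ts\le C\|\gamma_+u\|_*$, and Proposition \ref{Prop.Linear}(a) gives (\ref{Eqn.Stab1}).
\end{proof}

\subsection{Recovery of the scattering}

Fix a medium as in Theorem \ref{Thm.Main2}. Let $K_1,\dots,K_N$ be integral operators on $\Sph$ with Lipschitz kernels $p_j(x,\theta,\theta')$. We will take $N=1$ and $p_1=\kappa$ in part (a), and $p_j=(\theta\cdot\theta')^{j-1}$ in part (b). Let
\[
\Sigma=(\tw,K_1\tw,\dots,K_N\tw).
\]
The unknown coefficients can be separated wherever the components of $\Sigma$ are linearly independent functions of time. We need two facts about $\Sigma$.

\begin{lemma}\label{Lem.Reg}
Let $\tw_0\in\Xs$ and let $D\subset\Omega$ be compact. On $[0,\tau]\times D\times\Sph$, each $K_j\tw$ is Lipschitz and $\tw$ is H\"older continuous with exponent $1/n$.
\end{lemma}

\begin{proof}
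The zero extension of $\tw_0$ is Lipschitz, so (\ref{Eqn.Duhamel}) gives $|\tw(h)-\tw_0|\le Ch$. By time invariance and (\ref{Eqn.Upper}), $\tw$ is uniformly Lipschitz in $t$.

Extend $\tilde a$ and $\tilde k$ to bounded Lipschitz functions for $x\in\R^n$. By convexity, $\tw$ is the restriction of the solution of $T\tw+\tilde a\tw=\one_\Omega\tilde K\tw$ in the whole space. For small $v\in\R^n$, put
\[
g(t,x)=P|\tw(t,x+v,\cdot)-\tw(t,x,\cdot)|,\qquad B=\{y:\dist(y,\partial\Omega)\le|v|\}.
\]
Subtracting the two integral equations gives
\begin{equation}\label{Eqn.g}
g\le C|v|+C\Gop\one_B+C\Gop g,\qquad
(\Gop g)(t,x)=\int_{|x-y|<t}\frac{g(t-|x-y|,y)}{|x-y|^{n-1}}\,dy .
\end{equation}
Note that $\sup_x\Gop g(t)\le C\int_0^t\sup_xg\,dt'$. Since $\Gop\one_B\le C|B|^{1/n}$, Gronwall's lemma gives $g\le C|v|^{1/n}$. So $\tilde K\tw$ is H\"older continuous with exponent $1/n$ up to the boundary. As $d_-$ is $C^1$ on $\Omega\times\Sph$, the claim about $\tw$ follows from (\ref{Eqn.Duhamel}).

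Next, $\Gop^2\one_B\le C\int_B|x-y|^{2-n}dy\le C|v|$. Applying $\Gop$ to (\ref{Eqn.g}) and using Gronwall's lemma again, we get $\Gop g\le C|v|$. On $D$ we also have $\Gop\one_B\le C|B|\le C|v|$ for small $v$. Hence $g\le C|v|$ on $D$, which proves the claim about $K_j\tw$.
\end{proof}

Consider triples $z=(x,\theta,\xi)$, where $(x,\theta)\in\Omega\times\Sph$ and $\xi=(\xi_0,\dots,\xi_N)$ is a unit vector. They form a manifold of dimension $2n-1+N$. We call $z$ \textit{accessible} in either of two cases:
\begin{itemize}
\item[(1)] $\xi_0\ne0$;
\item[(2)] $\xi_0=0$, $x\ne0$, and $\sum_{j\ge1}\xi_jp_j(x,\theta,\cdot)$ vanishes on no nonempty open subset of $\Sph$.
\end{itemize}

\begin{lemma}\label{Lem.Generic}
For all $\tw_0$ in a residual subset of $\Xs$ and for every accessible $(x,\theta,\xi)$, the function $t\mapsto\xi\cdot\Sigma(t,x,\theta)$ is not identically zero on $(\rho,2l)$.
\end{lemma}

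\begin{proof}
Write $\Lambda_{z,t}(\tw_0)=\xi\cdot\Sigma(t,x,\theta)$. By (\ref{Eqn.Duhamel}), this linear functional is defined on all bounded Borel states and is continuous under bounded pointwise convergence. Fix an accessible $z$ and an integer $N'>n(2n-1+N)$. We claim that there are times $t^1,\dots,t^{N'}\in(\rho,2l)$ and compact sets $Y_1,\dots,Y_{N'}\subset\Omega\times\Sph$ such that
\begin{equation}\label{Eqn.Diag}
\Lambda_{z,t^j}(\one_{Y_i})\ne0\quad\text{if and only if}\quad i=j .
\end{equation}

In case (1), let $h=\dist(x,\partial\Omega)/2$ and choose distinct $t^i\in(\rho,\rho+h)$. By the definition of $\rho$, we have $\max_{\theta'}d_-(x-h\theta,\theta')\ge\rho$. So there are a closed spherical cap $O$ not containing $\theta$, and a closed interval $I_0\subset(0,2h)$ around $h$, such that
\[
0<t^i-r<d_-(x-r\theta,\theta')\qquad\text{for all $i$, $r\in I_0$ and $\theta'\in O$.}
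\]
Set
\[
Y_i=\{(x-r\theta-(t^i-r)\theta',\theta'):r\in I_0,\ \theta'\in O\}.
\]
Consider the Neumann series for the state $\one_{Y_i}$. Its first term is nonzero at $(t,x',\theta')$ exactly when $\theta'\in O$ and
\[
x'-x+r\theta=(t-t^i+r)\theta'\qquad\text{for some }r\in I_0 .
\]
If $(t,x')$ lies on the segment $S_i=\{(t^i-r,x-r\theta):r\in I_0\}$, this holds for all $\theta'\in O$. Otherwise it confines $\theta'$ to the span of $x'-x$ and $\theta$, which meets $\Sph$ in a null set. Thus $\tilde K$ applied to the first term is positive on $S_i$ and zero elsewhere. The second term is therefore carried by the single ray containing $S_i$, and all further terms vanish. It follows that every $K_{j'}\tw$ vanishes at the position $x$, while $\tw(t^j,x,\theta)$ is nonzero exactly when $j=i$. This proves (\ref{Eqn.Diag}).

In case (2), the uniqueness of the smallest enclosing ball gives $\max_{\theta'}d_-(x,\theta')>\rho$. Choose distinct $t^i>\rho$ and a closed cap $O$ on which $d_-(x,\cdot)>\max_it^i$ and $\sum_j\xi_jp_j(x,\theta,\cdot)$ has a strict sign. Define $Y_i$ as before, with $I_0=\{0\}$. Now $S_i$ is the single point $(t^i,x)$, only the first term of the series survives, and (\ref{Eqn.Diag}) holds again.

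Each $\one_{Y_i}$ is a bounded pointwise limit of elements of $\Xs$. Hence there are $\phi_i\in\Xs$ for which the matrix $B(z)=(\Lambda_{z,t^j}(\phi_i))_{j,i}$ is invertible. By Lemma \ref{Lem.Reg}, $B$ remains invertible on a compact neighborhood $\mathcal Z$ of $z$. The set
\[
\mathcal U_{\mathcal Z}=\Big\{\tw_0\in\Xs:\ \min_{z'\in\mathcal Z}\max_j|\Lambda_{z',t^j}(\tw_0)|>0\Big\}
\]
is open. To see that it is dense, let $\tw_0\in\Xs$ and $c\in[0,\infty)^{N'}$. If $\tw_0+\sum_ic_i\phi_i\notin\mathcal U_{\mathcal Z}$, then $c$ lies in the image of the map
\[
\mathcal Z\ni z'\mapsto-B(z')^{-1}\big(\Lambda_{z',t^j}(\tw_0)\big)_j .
\]
This map is H\"older continuous with exponent $1/n$. Its image has Hausdorff dimension at most $n(2n-1+N)<N'$, so it misses arbitrarily small vectors $c\in[0,\infty)^{N'}$.

Countably many neighborhoods $\mathcal Z$ cover all accessible triples. The intersection of the corresponding sets $\mathcal U_{\mathcal Z}$ is the required residual set.
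\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main2}]
Write $k-\tilde k=\sum_{j\ge1}f_jp_j$ and $f_0=\tilde a-a$. Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near a compact set $D$ that contains the supports of $f_1,\dots,f_N$. We may assume that $D$ has nonempty interior. Then $u=w-\tw$ solves (\ref{Eqn.Linear}) with
\[
\sigma=(\tw,\zeta K_1\tw,\dots,\zeta K_N\tw),\qquad f=(f_0,\dots,f_N),\qquad q=0 .
\]
By (\ref{Eqn.Upper}) and Lemma \ref{Lem.Reg}, $\sigma$ meets the requirements of Proposition \ref{Prop.Linear}. We first construct $V$ under the following condition:
\begin{equation}\label{Eqn.Indep}
\begin{gathered}
\text{for each $(x,\theta)\in D\times\Sph$, the components of $\Sigma(\cdot,x,\theta)$}\\
\text{are linearly independent on $(\rho,13l/4)$.}
\end{gathered}
\end{equation}
In particular $\tw_0\ne0$, so Lemma \ref{Lem.Illum} applies. By compactness, we can choose $t_1\in(\rho,l)$ so that the independence holds on $J$.

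Let $L_0=\dist(\supp\zeta,\partial\Omega)$. Chords with $L<L_0$ miss $\supp\zeta$, and on them the right side of (\ref{Eqn.Linear}) is $f_0\tw$. On these chords we take $V=(V_0,0,\dots,0)$, with $V_0$ given by (\ref{Eqn.V}). The verification of (\ref{Eqn.Primitive}) under condition (i) did not use $k=\tilde k$, so it remains valid.

On chords with $L\ge L_0$, let $\eta(t)=\dist(t,\R\setminus J)$ and define
\begin{gather*}
U=\int\eta\,\sigma u\,dt,\qquad G=\int\eta\,\sigma\sigma^{\mathsf T}dt,\\
\Gamma=G+G^\flat+\dist(x,D)\operatorname{diag}(0,1,\dots,1).
\end{gather*}
Both $\Gamma$ and $X\Gamma$ are bounded. We check that $\Gamma$ is uniformly positive definite. Near $D$, this follows from (\ref{Eqn.Indep}) and continuity. Away from $D$, the last term of $\Gamma$ controls the components $1,\dots,N$. The remaining component is controlled because $G+G^\flat$ is bounded and positive semidefinite, and its $(0,0)$ entry is at least $cL_0^2$ by (\ref{Eqn.Lower}) and the Cauchy--Schwarz inequality.

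From (\ref{Eqn.Linear}),
\[
XU=\int T(\eta\,\sigma u)\,dt=Gf+O(\bar u+P\bar u).
\]
Moreover $(G+G^\flat)f=\Gamma f$, since $f_1,\dots,f_N$ vanish outside $D$. Therefore $V=\Gamma^{-1}(U-U^\flat)$ satisfies
\[
XV=f+O(\bar u+P\bar u+|V|).
\]
We have now established (\ref{Eqn.Primitive}) on all chords. As before, $\|\gamma V\|_\Ts\le C\|\gamma_+u\|_*$.

To prove (a), let $\mathcal U$ be the set of states satisfying (\ref{Eqn.Indep}) for $N=1$ and $p_1=\kappa$. It is open by compactness and (\ref{Eqn.Upper}). It contains every nonzero state in the residual set of Lemma \ref{Lem.Generic}. Indeed, that lemma excludes a linear relation with $\xi_0\ne0$, and the bound $H\ge c$ excludes one with $\xi_0=0$. Hence $\mathcal U$ is dense, and Proposition \ref{Prop.Linear}(a) gives the stability estimate.

To prove (b), let $\mathcal R$ consist of the nonzero states that belong to the residual sets of Lemma \ref{Lem.Generic} for all $N$, with $p_j=(\theta\cdot\theta')^{j-1}$. For these kernels every triple with $x\ne0$ is accessible. So, for small $r>0$, condition (\ref{Eqn.Indep}) holds with $D$ replaced by $D_r=D\cap\{|x|\ge r\}$. In (\ref{Eqn.Linear}) we put
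\[
q=\one_{\{|x|<r\}}\sum_{j\ge1}\sigma_jf_j
\]
and then replace $f_j$ by $\one_{D_r}f_j$ for $j\ge1$. The construction of $V$ applies with $D_r$ in place of $D$, because $q$ vanishes on the short chords and is included in the definition of $\bar u$. If the outflows agree, Proposition \ref{Prop.Linear}(b) shows that $f=0$ for $|x|>r$. Letting $r\to0$, we obtain $a=\tilde a$ and $k=\tilde k$, and thus $\ma=\tma$. Theorem \ref{Thm.Main1} then gives $w_0=\tw_0$.
\end{proof}

Our last proof adapts the radial non-uniqueness known for the identification problem in emission tomography; see Stefanov \cite{Ste}.

\begin{proof}[Proof of Proposition \ref{Prop.Example}]
Let $\alpha$ be a small multiple of a nonzero function in $C_c^\infty((0,1/4))$. Let $\tilde\phi=d_-$, so that $X\tilde\phi=1$. For a function $g$ to be chosen, let $\phi$ solve
\[
X\phi+\alpha(|x|^2)\phi=1+g(|x|^2),\qquad\gamma_-\phi=0 .
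\]
On a line with $|y|^2=z$, put $r_+=\sqrt{1-z}$ and $A(z,r)=\int_0^r\alpha(z+r'^2)\,dr'$. The outflows of $\phi$ and $\tilde\phi$ agree if and only if
\[
\int_z^1g(z')\,\frac{\cosh A(z,\sqrt{z'-z})}{2\sqrt{z'-z}}\,dz'=\int_0^{r_+}\big(e^{A(z,r_+)}-\cosh A(z,r)\big)\,dr .
\]
The right side is smooth, small in $C^1$, and zero for $z\ge1/4$. The numerator on the left is smooth in $(z,z')$ and equals $1$ on the diagonal. Abel inversion turns this into a Volterra equation of the second kind. It has a continuous solution $g$ which vanishes on $[1/4,1]$, and $|g|\le1/2$ when $\alpha$ is small enough.

Then $\phi$ is comparable to $d_-$, so $P\phi$ and $P\tilde\phi$ are bounded above and away from zero. Also $\phi=\tilde\phi$ for $|x|>1/2$, because one half of every line through such a point misses the ball of radius $1/2$. Define
\[
\ms=\frac{|\Sph|\,(1+g(|x|^2))}{P\phi},\qquad\tms=\frac{|\Sph|}{P\tilde\phi},\qquad a=\lambda+\alpha(|x|^2),\qquad\tilde a=\lambda,
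\]
with $\lambda$ so large that both absorption coefficients are nonnegative. The functions $w=e^{-\lambda t}\phi$ and $\tw=e^{-\lambda t}\tilde\phi$ solve the respective transport problems with $\kappa=1/|\Sph|$. They have the same outflow, although $a\ne\tilde a$.
\end{proof}

\end{document}
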